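\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\M}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Ai}{\mathbf{A}_\infty}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Weighted gradient estimates for quasilinear equations with measure data: layered coefficients and the sharp structure condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
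We prove the global bound $\|\nabla u\|_{L^q_w}\le C\|\M_1(\mu)^{1/(p-1)}\|_{L^q_w}$ for the Dirichlet problem $-\dv A(x,\nabla u)=\mu$, for all $1<p<\infty$, $0<q<\infty$ and $w\in\Ai$, with no differentiability or ellipticity of $A$ in the gradient variable. Besides growth and coercivity, we only ask that on each small ball $A$ be close in mean to a monotone field depending measurably on one space variable. The domain has to be flat only from the outside. Monotonicity is the exact condition: a homogeneous field satisfies these bounds for every $q$, stably under small perturbations, if and only if it is monotone. As an application, the Riccati type equation $-\dv A(x,\nabla u)=|\nabla u|^q+\mu$ is solved under the sharp capacity condition for all $q>p-1$ and all strictly monotone operators in this class.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The subject of this paper is the gradient regularity of solutions to
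\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
-\dv A(x,\nabla u)&=&\mu&\text{in }\Om,\\
u&=&0&\text{on }\partial\Om,
\end{array}\right.
\end{equation}
and the solvability of the Riccati type equation
\begin{equation}\label{ric}
\left\{\begin{array}{rcll}
-\dv A(x,\nabla u)&=&|\nabla u|^q+\mu&\text{in }\Om,\\
u&=&0&\text{on }\partial\Om.
\end{array}\right.
\end{equation}
Throughout, $\Om\subset\RR^n$, $n\ge2$, is open and bounded, and $\mu$ belongs to the space $\mathfrak M_b(\Om)$ of finite signed measures on $\Om$.

For $1<p\le\frac{3n-2}{2n-1}$, Nguyen and Phuc \cite{NP2} bounded $\nabla u$ in $L^q_w$ by a fractional maximal function of $\mu$ when $q>2-p$ and $w\in\mathbf A_{q/(2-p)}$, and they solved \eqref{ric} for $q\ge1$. Larger values of $p$ had been treated in \cite{Ph2,NP1}, following the local estimates of Mingione \cite{Mi}. The later paper \cite{NP3} extended the weighted bound to all $q>0$ and $w\in\Ai$. It also solved \eqref{ric} for $p-1<q<1$, for Dini continuous coefficients in $C^{1,\rm Dini}$ domains.

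With the ranges of exponents settled, what remains are the hypotheses on $A$ and $\Om$. The global results above assume that
\begin{equation}\label{ell}
|\nabla_\xi A(x,\xi)|\le\Lambda|\xi|^{p-2},\qquad
\nabla_\xi A(x,\xi)\eta\cdot\eta\ge\Lambda^{-1}|\xi|^{p-2}|\eta|^2,
\end{equation}
that $A$ has small mean oscillation in all of the variables $x_1,\dots,x_n$, and that $\Om$ is Reifenberg flat. Condition \eqref{ell} enters both the comparison estimates and the Lipschitz bound for the frozen equation. It already fails for the orthotropic operator $\sum_i\partial_i(|\partial_iu|^{p-2}\partial_iu)$ with $p\ne2$. For gradient estimates for particular operators outside \eqref{ell}, see \cite{BBLV,St,Orth}.

Here we remove \eqref{ell}, determine the condition that has to replace it, and weaken the other two assumptions. Let $1<p<\infty$ and $\Lambda\ge1$. We assume that $A:\RR^n\times\RR^n\to\RR^n$ is a Carath\'eodory map with
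\begin{equation}\label{gr}
|A(x,\xi)|\le\Lambda|\xi|^{p-1},\qquad A(x,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p
\end{equation}
for a.e.\ $x$ and all $\xi$. Such a map is \emph{monotone} if $(A(x,\xi)-A(x,\eta))\cdot(\xi-\eta)\ge0$, and \emph{strictly monotone} if equality forces $\xi=\eta$. A \emph{layered monotone field} with direction $e\in\mathbb S^{n-1}$ is a monotone Carath\'eodory map of the form $a(x\cdot e,\xi)$ that satisfies \eqref{gr}. It is only measurable in $x\cdot e$.

\begin{definition}\label{adm}
The pair $(A,\Om)$ is \emph{$(\delta,R_0)$-admissible} if the following holds for each ball $B=B_r(x_0)$ with $r\le R_0$ such that $B\subset\Om$ or $x_0\in\partial\Om$. There is a layered monotone field $a$, with some direction $e$, such that
\[
\fint_B\Theta\,dx\le\delta,\qquad\text{where}\quad
\Theta(x)=\sup_{\xi\ne0}\frac{|A(x,\xi)-a(x\cdot e,\xi)|}{|\xi|^{p-1}},
\]
and, in the case $x_0\in\partial\Om$,
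\[
\Om\cap B\subset\{x:(x-x_0)\cdot e>-\delta r\}.
\]
Both $a$ and $e$ may depend on $B$.
\end{definition}

The map $A$ itself need not be monotone. The setting of \cite{Ph2,NP1,NP2,NP3} is a special case, after a change of $\Lambda$: one takes for $a$ the average of $A(\cdot,\xi)$ over $B$. The definition also covers the orthotropic operator, the Finsler $p$-Laplacian of any $C^1$ norm, and coefficients that jump across a closed $C^1$ hypersurface inside $\Om$. The geometric condition holds for all convex domains and for all finite intersections of $C^1$ domains, so outward cusps are allowed.

Coefficients that are measurable in one direction were studied for linear equations in \cite{DK,BW,BP}, and for nonlinear equations under \eqref{ell} in \cite{BK,Kim}. Domains that are close to convex ones at every small scale appear in \cite{JLW}.

We use renormalized solutions in the sense of \cite{DMOP}. Let $T_k(s)=\max\{-k,\min\{s,k\}\}$. Let $\mathfrak M_0(\Om)$ be the set of measures in $\mathfrak M_b(\Om)$ that vanish on sets of zero $p$-capacity. Write $\mu=\mu_0+\mu_s^+-\mu_s^-$, where $\mu_0\in\mathfrak M_0(\Om)$ and $\mu_s$ is carried by a set of zero $p$-capacity. The gradient of $u$ is defined by $\nabla u=\nabla T_k(u)$ on $\{|u|<k\}$. Functions and measures on $\Om$ are extended by zero.

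\begin{definition}\label{ren}
An a.e.\ finite measurable function $u$ is a \emph{renormalized solution} of \eqref{eq} if $T_k(u)\in W^{1,p}_0(\Om)$ for all $k>0$, if $|\nabla u|^{p-1}\in L^r(\Om)$ for all $r<\frac n{n-1}$, and if
\[
\int_\Om A(x,\nabla T_k(u))\cdot\nabla\varphi\,dx=\int_{\{|u|<k\}}\varphi\,d\mu_0+\int_\Om\varphi\,d(\lambda_k^+-\lambda_k^-)
\]
for all $\varphi\in W_0^{1,p}(\Om)\cap L^\infty(\Om)$. Here $\lambda_k^\pm\in\mathfrak M_0(\Om)$ are nonnegative, are carried by $\{u=\pm k\}$, and converge narrowly to $\mu_s^\pm$ as $k\to\infty$.
\end{definition}

By a \emph{solution} we mean a renormalized solution, or a distributional solution in $W_0^{1,p}(\Om)$. The second notion is the natural one for $p>n$. We write
\[
\M(f)(x)=\sup_{\rho>0}\fint_{B_\rho(x)}|f|\,dy,\qquad
\M_1(\mu)(x)=\sup_{\rho>0}\frac{|\mu|(B_\rho(x))}{\rho^{n-1}}.
\]
A weight $w$ belongs to $\Ai$ if $w(E)\le C(|E|/|Q|)^\alpha w(Q)$ for all cubes $Q$ and measurable $E\subset Q$, with some $C,\alpha>0$. The symbol $[w]_{\Ai}$ stands for these two constants. Finally, $R=\diam\Om$, and $B_0$ is a ball of radius $2R$ centered at a point of $\Om$.

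The first result is an inequality of good-$\lambda$ type.

\begin{theorem}\label{T1}
Let $w\in\Ai$ and $\sigma>0$. There is $C_*=C_*(n,p,\Lambda,\sigma,[w]_{\Ai})\ge1$ with the following property. For each $\ep\in(0,1)$ there are $\delta_1>0$, depending on $n,p,\Lambda,\sigma,[w]_{\Ai},\ep$, and $\delta_2>0$, depending also on $R/R_0$, such that if $(A,\Om)$ is $(\delta_1,R_0)$-admissible, then
\[
w\big(\{\M(|\nabla u|^{p-1})>C_*\ep^{-\sigma}\lambda,\ \M_1(\mu)\le\delta_2\lambda\}\big)\le\ep\,w\big(\{\M(|\nabla u|^{p-1})>\lambda\}\big)
\]
for every solution $u$ of \eqref{eq} and every $\lambda>0$.
\end{theorem}

In \cite[Theorem 1.4]{NP2} the ratio of the two levels does not depend on $\ep$, thanks to the Lipschitz bound that comes from \eqref{ell}. Since $\sigma$ is arbitrary, the factor $\ep^{-\sigma}$ causes no loss in the weighted estimate, which is our main result.

\begin{theorem}\label{T2}
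Let $1<p<\infty$, $0<q<\infty$ and $w\in\Ai$. There is $\delta=\delta(n,p,\Lambda,q,[w]_{\Ai})>0$ such that if $(A,\Om)$ is $(\delta,R_0)$-admissible, then every solution $u$ of \eqref{eq} satisfies
\begin{equation}\label{main}
\|\nabla u\|_{L^q_w(\Om)}\le C\,\big\|\M_1(\mu)^{\frac1{p-1}}\big\|_{L^q_w(B_0)},
\end{equation}
with $C=C(n,p,\Lambda,q,[w]_{\Ai},R/R_0)$. If moreover
\begin{equation}\label{dens}
|\Om\cap B_r(x)|\ge c_1|B_r(x)|\qquad\text{for all }x\in\Om,\ r\le R,
\end{equation}
then $B_0$ can be replaced by $\Om$ in \eqref{main}, with $C$ depending also on $c_1$.
\end{theorem}

\begin{remark}
Reifenberg flat domains satisfy \eqref{dens}, and solutions exist whenever $A$ is strictly monotone \cite{DMOP}. Thus Theorem \ref{T2} contains \cite[Theorem 1.5]{NP2} and its extension in \cite{NP3}. Measurable dependence on two variables cannot be allowed, by the example of Meyers \cite{Me}. Flatness from the outside cannot be omitted either, as the Laplacian near a reentrant corner shows.
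\end{remark}

The next theorem shows that monotonicity of the model fields cannot be weakened at all among homogeneous fields. Let $\mathcal H$ be the set of continuous maps $a:\RR^n\to\RR^n$ such that $a(t\xi)=t^{p-1}a(\xi)$ for $t>0$ and $a(\xi)\cdot\xi>0$ for $\xi\ne0$. We equip it with the distance $\max_{|\xi|=1}|a(\xi)-\tilde a(\xi)|$.

\begin{theorem}\label{T3}
Suppose that $a\in\mathcal H$ is not monotone. Then there is $q_0<\infty$ with the following property. For every $\Om$ and every $\delta>0$, there are $\tilde a\in\mathcal H$ within distance $\delta$ of $a$, a measure $\mu\in\mathfrak M_b(\Om)$ with $\M_1(\mu)\in L^\infty(\RR^n)$, and a solution $u\in W_0^{1,p}(\Om)$ of $-\dv\tilde a(\nabla u)=\mu$ such that $\nabla u\notin L^{q_0}(\Om)$.
\end{theorem}

The point is that $q_0$ does not depend on $\delta$. Theorems \ref{T2} and \ref{T3} together give a characterization.

\begin{corollary}
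Let $\Om$ be convex or of class $C^1$, and let $a\in\mathcal H$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] The field $a$ is monotone.
\item[\rm(ii)] For each $q<\infty$ and $w\in\Ai$, the bound \eqref{main} holds for all fields in some neighborhood of $a$ in $\mathcal H$.
\item[\rm(iii)] Statement {\rm(ii)} holds for $w=1$.
\end{enumerate}
\end{corollary}

We do not know whether one can always take $\tilde a=a$ in Theorem \ref{T3}.

We turn to \eqref{ric}. For $s>1$ and compact $K$, let ${\rm Cap}_{1,s}(K)$ be the infimum of $\int(|\nabla\varphi|^s+|\varphi|^s)\,dx$ over all $\varphi\in C_c^\infty(\RR^n)$ with $\varphi\ge\chi_K$.

\begin{theorem}\label{T4}
Let $1<p<\infty$, $q>p-1$ and $s=\frac q{q-p+1}$. There is $\delta=\delta(n,p,\Lambda,q)>0$ such that the following holds when $A$ is strictly monotone and $(A,\Om)$ is $(\delta,R_0)$-admissible. There is $c_0=c_0(n,p,\Lambda,q,R,R_0)>0$ such that if
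\begin{equation}\label{cap}
|\mu|(K)\le c_0\,{\rm Cap}_{1,s}(K)\qquad\text{for all compact }K\subset\Om,
\end{equation}
then \eqref{ric} has a solution $u$, renormalized if $p\le n$, with
\[
\int_K|\nabla u|^q\,dx\le C\,{\rm Cap}_{1,s}(K)\qquad\text{for all compact }K\subset\Om.
\]
Here $C=C(n,p,\Lambda,q,R,R_0)$. If $q\ge1$, then $u\in W_0^{1,q}(\Om)$.
\end{theorem}

Up to the value of $c_0$, condition \eqref{cap} is necessary when $\mu$ is nonnegative and compactly supported \cite{HMV,Ph1}. The question of its sufficiency goes back to \cite{BGV}.

The proof of Theorem \ref{T1} has two main parts. The first is an $L^N$ gradient bound, for every finite $N$, for layered monotone equations. It uses only differences parallel to the layers. The second is a one-sided comparison estimate. Without \eqref{ell} we cannot show that $\nabla u$ is close to the gradient of a solution $v$ of the frozen equation, but we can show that $|\nabla u|\le C|\nabla v|$ up to a small error.

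These two parts occupy Sections \ref{S2} and \ref{S3}. Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} are then proved in Sections \ref{S4}--\ref{S7}. Unless stated otherwise, constants depend only on $n,p,\Lambda$ and on the parameters shown as subscripts.

\section{Estimates for layered monotone equations}\label{S2}

Let $a$ be a layered monotone field. Expanding the product below and using \eqref{gr} and Young's inequality, we get
\begin{equation}\label{gap}
|\xi|^p\le C|\eta|^p+C\,(a(t,\xi)-a(t,\eta))\cdot(\xi-\eta).
\end{equation}
This will replace strong monotonicity. As in the theory of linear laminates \cite{CKV}, the quantities that can be controlled across the layers are the tangential gradient and the normal flux.

\begin{proposition}\label{lay}
Let $v\in W^{1,p}(B_2)$ be a weak solution of $\dv a(x\cdot e,\nabla v)=0$. Then $\|\nabla v\|_{L^N(B_1)}\le C_N\|\nabla v\|_{L^p(B_2)}$ for every $N<\infty$.
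\end{proposition}

\begin{proof}
We may take $e=e_n$. By scaling and covering, we may replace the balls $B_1,B_2$ by the cubes $Q_1,Q_2$, where $Q_r(z)=z+(-r,r)^n$ and $Q_r=Q_r(0)$. Primes refer to the first $n-1$ coordinates. Put $g=|\nabla v|\chi_{Q_2}$ and $V=a(x_n,\nabla v)$. Normalize so that $\int g^p\le1$, and set
\[
Y(\lambda,\rho)=\int_{Q_\rho\cap\{g>\lambda\}}g^p\,dx.
\]
For $h\in\RR^{n-1}\times\{0\}$ let $\tau_hf=f(\cdot+h)-f$ and $D_h=\tau_hV\cdot\tau_h\nabla v$. Monotonicity gives $D_h\ge0$. Since $\dv\tau_hV=0$, we have
\begin{equation}\label{diff}
\int D_h\,S'(\tau_hv)\,\phi\,dx\le\int|\tau_hV|\,|S(\tau_hv)|\,|\nabla\phi|\,dx
\end{equation}
for piecewise linear nondecreasing $S$ and cutoff functions $\phi$ supported in $Q_2\cap(Q_2-h)$.

Fix $\ep\in(0,1)$ and $\lambda\ge1$. Let $\gamma=p/(2n)$ and $d=\lambda^{-\gamma}$, and define
\[
H(x)=\int_{Q'_{2d^2}}D_h(x)\,\chi_{\{|\tau_hv(x)|>\ep\lambda|h|\}}\,|h|^{1-n}\,dh.
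\]

\emph{Step 1.} We show that there is $K=K(n,p,\Lambda)\ge1$ such that
\begin{equation}\label{cube}
\int_{Q_r(z)\cap\{g>K\lambda\}}g^p\le C\ep\lambda^pr^n+C\int_{Q_r(z)}H
\end{equation}
whenever $r\le d^2$, $Q_{4d}(z)\subset Q_2$ and $\fint_{Q_{4r}(z)}g^p\le\lambda^p$.

Take $0\le\psi\in C_c^\infty(Q_r'(z'))$ with $\int\psi=1$ and $\psi+r|\nabla\psi|\le Cr^{1-n}$. For $t\in J=(z_n-r,z_n+r)$ write $\langle f\rangle(t)=\int f(y',t)\psi(y')\,dy'$. In the sense of distributions on $J$,
\[
\frac d{dt}\langle\nabla'v\rangle=-\int\partial_nv\,\nabla'\psi\,dy',\qquad
\frac d{dt}\langle V_n\rangle=\int V'\cdot\nabla'\psi\,dy'.
\]
The inequality $\sup_J|f|\le\fint_J|f|+\int_J|df/dt|$ therefore gives
\begin{equation}\label{slice}
|\langle\nabla'v\rangle|\le C\lambda,\qquad|\langle V_n\rangle|\le C\lambda^{p-1}\qquad\text{a.e.\ on }J.
\end{equation}
For $x\in Q_r(z)$ let $G(x)=\int D_{(y'-x',0)}(x)\,\psi(y')\,dy'\ge0$. Expanding the product, we find
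\[
\tfrac12\langle G\rangle=\langle V\cdot\nabla v\rangle-\langle V'\rangle\cdot\langle\nabla'v\rangle-\langle V_n\rangle\langle\partial_nv\rangle.
\]
Each of the last two terms has one factor that is bounded by \eqref{slice}. Hence
\[
\Lambda^{-1}\langle g^p\rangle\le\tfrac12\langle G\rangle+C\lambda\langle g^{p-1}\rangle+C\lambda^{p-1}\langle g\rangle,
\]
and Young's inequality yields $\langle g^p\rangle\le C\lambda^p+C\langle G\rangle$. Next apply \eqref{gap} with $\xi=\nabla v(x)$ and $\eta=\nabla v(y',x_n)$, and integrate against $\psi(y')$. This gives
\[
g(x)^p\le C\langle g^p\rangle(x_n)+CG(x)\le C\lambda^p+C\langle G\rangle(x_n)+CG(x).
\]
For large $K$, the term $C\lambda^p$ can be absorbed on $\{g>K\lambda\}$. Thus
\[
\int_{Q_r(z)\cap\{g>K\lambda\}}g^p\le C\int_{Q_r(z)}G\le Cr^{1-n}\int_{Q'_{2r}}\int_{Q_r(z)}D_h\,dx\,dh.
\]
The part of the last expression where $|\tau_hv|>\ep\lambda|h|$ is at most $C\int_{Q_r(z)}H$. For the other part, use \eqref{diff} with $S=T_{\ep\lambda|h|}$ and a cutoff between $Q_r(z)$ and $Q_{2r}(z)$:
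\[
\int_{Q_r(z)\cap\{|\tau_hv|\le\ep\lambda|h|\}}D_h\le C\ep\lambda\int_{Q_{4r}(z)}g^{p-1}\le C\ep\lambda^pr^n.
\]
This proves \eqref{cube}.

\emph{Step 2.} Suppose that $\rho+4d\le2$. We show that
\begin{equation}\label{Hb}
\int_{Q_{\rho+d}}H\le Cd\;Y(\ep\lambda/2,\rho+4d).
\end{equation}
Fix $h\in Q'_{2d^2}$ and let $S(t)=t-T_{\ep\lambda|h|}(t)$. Put $\hat g=g\chi_{\{g>\ep\lambda/2\}}$ and $m(x)=\int_0^1\hat g(x+th)\,dt$. Then $|\tau_hv|\le|h|(m+\ep\lambda/2)$. So $|S(\tau_hv)|\le|h|m$, and $m>\ep\lambda/2$ wherever $S(\tau_hv)\ne0$. Consequently
\[
|\tau_hV|\,|S(\tau_hv)|\le C|h|\,\big(\hat g+\hat g(\cdot+h)+m\big)^p.
\]
By \eqref{diff} with a cutoff between $Q_{\rho+d}$ and $Q_{\rho+2d}$, and by Jensen's inequality,
\[
\int_{Q_{\rho+d}\cap\{|\tau_hv|>\ep\lambda|h|\}}D_h\le\frac{C|h|}d\,Y(\ep\lambda/2,\rho+4d).
\]
Since $\int_{Q'_{2d^2}}|h|^{2-n}\,dh\le Cd^2$, we obtain \eqref{Hb}.

\emph{Step 3.} Let again $\rho+4d\le2$. For a.e.\ $z\in Q_\rho\cap\{g>K\lambda\}$ there is a largest $r$ with $\fint_{Q_r(z)}g^p=\lambda^p$. It satisfies $r\le\lambda^{-p/n}=d^2$ and $\fint_{Q_{4r}(z)}g^p\le\lambda^p$. Moreover,
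\[
\lambda^pr^n\le C\int_{Q_r(z)\cap\{g>\lambda/2\}}g^p.
\]
Besicovitch's theorem provides a covering by such cubes with bounded overlap. Summing \eqref{cube} and using \eqref{Hb}, we get
\[
Y(K\lambda,\rho)\le C_1\ep\,Y(\lambda/2,\rho+4d)+C_1\lambda^{-\gamma}\,Y(\ep\lambda/2,\rho+4d),
\]
where $C_1$ and $K$ do not depend on $\ep$.

Let $\rho(\lambda)=1+4(2^\gamma-1)^{-1}\lambda^{-\gamma}$, so that $\rho(K\lambda)+4d\le\rho(\lambda/2)\le\rho(\ep\lambda/2)$. Put $\Phi(\lambda)=\lambda^NY(\lambda,\rho(\lambda))$. Choose $\ep$ with $C_1\ep(2K)^N\le\frac12$. Then choose $\lambda_1\ge1$ with $\rho(\lambda_1/2)\le2$ and $C_1\lambda_1^{-\gamma}(2K/\ep)^N\le\frac12$. We obtain
\[
\Phi(K\lambda)\le\tfrac12\Phi(\lambda/2)+\tfrac12\Phi(\ep\lambda/2)\qquad\text{for }\lambda\ge\lambda_1.
\]
The bound $\Phi\le(K\lambda_1)^N$ holds on $(0,K\lambda_1]$, and by induction on $j$ it holds on $(0,2^jK\lambda_1]$. Thus $Y(\lambda,1)\le C_N\lambda^{-N}$ for all $\lambda>0$, and the proposition follows.
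\end{proof}

The class of layered fields is stable under reflection across a layer. This gives a boundary estimate.

\begin{lemma}\label{dec}
Let $a(x_n,\xi)$ be a strictly monotone layered field, let $0<\theta\le\frac1{16}$, and suppose that $\Om\cap B_1\subset\{x_n>-\theta\}$. If $v\in W_0^{1,p}(\Om)$ solves $\dv a(x_n,\nabla v)=0$ in $\Om\cap B_1$, then for every $\sigma\in(0,1)$,
\[
\fint_{B_\theta}|\nabla v|^p\le C_\sigma\theta^{-\sigma}\int_{B_1}|\nabla v|^p.
\]
\end{lemma}

\begin{proof}
Normalize so that $\int_{B_1}|\nabla v|^p=1$. Let $y=-\theta e_n$ and $U=B_{1/2}(y)\cap\{x_n>-\theta\}$. Let $z\in v_++W_0^{1,p}(U)$ solve the equation in $U$. Then $z\ge0$, $\|\nabla z\|_{L^p(U)}\le C$, and $z$ has zero trace on $\{x_n=-\theta\}$. Since $0\le(v-z)_+\le\min\{v_+,(v_+-z)_+\}$, the function $(v-z)_+$ belongs to $W_0^{1,p}(\Om\cap U)$. Testing both equations with it and using strict monotonicity, we get $v\le z$ in $U$.

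Let $\mathcal R\xi=(\xi',-\xi_n)$. The odd extension of $z$ across $\{x_n=-\theta\}$ is a weak solution in $B_{1/2}(y)$ for the field that equals $a(x_n,\xi)$ when $x_n>-\theta$, and $-\mathcal Ra(-2\theta-x_n,-\mathcal R\xi)$ when $x_n<-\theta$. This is again a layered monotone field. Proposition \ref{lay} and Morrey's inequality give $z\le C_\sigma(x_n+\theta)^{1-\sigma/p}$ in $U\cap B_{1/4}(y)$. Hence $v\le C_\sigma\theta^{1-\sigma/p}$ in $B_{2\theta}$.

The same argument applies to $-v$, with the field $-a(x_n,-\xi)$. The claim now follows from Caccioppoli's inequality, obtained by testing with $\phi^pv$ for a cutoff $\phi$ between $B_\theta$ and $B_{2\theta}$.
\end{proof}

\section{Comparison estimates}\label{S3}

In this section $u\in W_0^{1,p}(\Om)$, and $\nu$ is a finite nonnegative measure such that
\begin{equation}\label{weak}
\Big|\int A(x,\nabla u)\cdot\nabla\varphi\,dx\Big|\le\|\varphi\|_\infty\,\nu(B)
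\end{equation}
for all balls $B$ and all bounded $\varphi\in W_0^{1,p}(\Om\cap B)$. We write $F=|\nabla u|^{p-1}$ and $d(x)=\dist(x,\partial\Om)$. Conditions \eqref{gr} and \eqref{weak} are preserved when $u$, $A$, $\nu$ are replaced by
\[
\frac{u(x_0+rx)}{r\kappa^{1/(p-1)}},\qquad
\frac{A(x_0+rx,\kappa^{1/(p-1)}\xi)}{\kappa},\qquad
\frac{\nu(x_0+r\,\cdot)}{\kappa r^{n-1}}.
\]
So is admissibility, with $R_0/r$ in place of $R_0$.

\begin{lemma}\label{geo}
Let $(A,\Om)$ be $(\frac12,R_0)$-admissible.
\begin{enumerate}
\item[\rm(i)] If $f\in W^{1,p}_0(\Om)$, then $|f|\le Cd\,\M(|\nabla f|)$ a.e.\ in $\Om\cap\{d\le R_0\}$.
\item[\rm(ii)] If $R_0\ge1$, then $|B_4\cap\{d<t\}|\le Ct^\beta$ for all $t>0$, with $\beta=\beta(n)\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each ball $B_\rho(y)$ with $y\in\partial\Om$ and $\rho\le R_0$ contains a ball of radius $\rho/4$ that misses $\overline\Om$. So $f$ vanishes on a fixed proportion of $B=B_{2d(x)}(x)$. Therefore $|f(x)|\le C\int_B|\nabla f(z)|\,|x-z|^{1-n}dz$ for a.e.\ such $x$, which gives (i).

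For the same reason there is an integer $m=m(n)$ such that, when a cube of side at most $1$ is cut into $m^n$ equal closed cubes, one of them misses $\partial\Om$. Thus $\partial\Om$ meets at most $(m^n-1)^k$ of the cubes of side $m^{-k}$ in a unit cube. This gives (ii) with $m^{-\beta}=1-m^{-n}$.
\end{proof}

The proof of the comparison lemma combines the truncations of \cite{BBG}, De Giorgi's iteration, and the Lipschitz truncation of \cite{AF}. It is the same for all $p>1$.

\begin{lemma}\label{comp}
For every $\eta>0$ there is $\delta=\delta(n,p,\Lambda,\eta)\in(0,\frac18)$ with the following property. Suppose that $(A,\Om)$ is $(\delta,8)$-admissible, that $B_8\subset\Om$ or $0\in\partial\Om$, and that
\[
\fint_{B_8}F\le1,\qquad\nu(B_8)\le\delta.
\]
Let $a,e$ be given by Definition \ref{adm} for $B_8$, and let $b=a+\delta|\xi|^{p-2}\xi$. Then there is a weak solution $v$ of $\dv b(x\cdot e,\nabla v)=0$ in $\Om\cap B_1$, with $v\in W_0^{1,p}(\Om)$ if $0\in\partial\Om$, such that
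\[
\int_{B_1}|\nabla v|^p\le C,\qquad\int_{B_1}\big(F-C|\nabla v|^{p-1}\big)_+\le\eta.
\]
The constant $C$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
We write $o(1)$ for quantities that tend to $0$ with $\delta$, at a rate depending only on $n,p,\Lambda$.

\emph{Step 1.} If $B_8\subset\Om$, let $\bar u$ be $u$ minus a median of $u$ on $B_4$. If $0\in\partial\Om$, let $\bar u=u$. In both cases each of $\bar u_+$ and $\bar u_-$ vanishes on a fixed proportion of $B_4$. Put
\[
y(k,\rho)=\int_{B_\rho\cap\{|\bar u|>k\}}F.
\]
Let $k\ge0$, $l>0$ and $\rho'<\rho\le8$. We use \eqref{weak} with $\varphi=\phi\,(T_{k+l}-T_k)(\bar u)$, where $\phi$ is a cutoff between $B_{\rho'}$ and $B_\rho$. This gives
\begin{equation}\label{en}
\int_{B_{\rho'}\cap\{k<|\bar u|<k+l\}}|\nabla u|^p\le ClM,\qquad M=\delta+\frac{y(k,\rho)}{\rho-\rho'}.
\end{equation}
If $\rho'\ge4$, the Sobolev--Poincar\'e inequality with exponent $\frac{pn}{n-1}$, applied to $(T_{k+l}-T_k)(\bar u_\pm)$, yields
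\[
|B_{\rho'}\cap\{|\bar u|\ge k+l\}|\le C(Ml^{1-p})^{\frac n{n-1}}.
\]
Let $\gamma=\frac1{p(n-1)}$. By H\"older's inequality and \eqref{en} with $2l$ in place of $l$, the integral of $F$ over $B_{\rho'}\cap\{k+l<|\bar u|\le k+2l\}$ is at most $CM^{1+\gamma}l^{-(p-1)\gamma}$. Replacing $l$ by $2^il$ and summing over $i\ge0$, we get
\begin{equation}\label{dg}
y(k+l,\rho')\le CM^{1+\gamma}l^{-(p-1)\gamma}.
\end{equation}

For $k_*\ge1$ let $y_j=y\big(k_*(1-2^{-j}),4+2^{2-j}\big)$. With $L=2^{1+p\gamma}$, \eqref{dg} gives
\[
y_{j+1}\le Ck_*^{-(p-1)\gamma}L^j(\delta+y_j)^{1+\gamma}.
\]
Let $t_j=|B_8|L^{-j/\gamma}$, so that $y_0\le t_0$. Fix $k_*=k_*(n,p,\Lambda)$ so large that $y_j\le t_j$ and $\delta\le t_j$ together imply $y_{j+1}\le t_{j+1}$. Stopping at the first $j$ with $t_j<\delta$, we find
\begin{equation}\label{tail}
\int_{B_4\cap\{|\bar u|>k_*\}}F\le\delta.
\end{equation}

Set $\tilde u=T_{2k_*}(\bar u)$. By \eqref{en} and \eqref{tail},
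\[
\int_{B_4}|\nabla\tilde u|^p\le C,\qquad\int_{B_3\cap\{k_*<|\bar u|<2k_*\}}|\nabla u|^p\le C\delta.
\]
Let $\psi(t)=\min\{1,(2-|t|/k_*)_+\}$. Using $\varphi\,\psi(\bar u)$ in \eqref{weak}, together with the last bound, we obtain
\begin{equation}\label{alm}
\Big|\int A(x,\nabla\tilde u)\cdot\nabla\varphi\Big|\le C\delta\|\varphi\|_\infty+C\delta^{1/p'}\|\nabla\varphi\|_p
\end{equation}
for all bounded $\varphi\in W_0^{1,p}(\Om\cap B_3)$.

\emph{Step 2.} With $\Theta\le2\Lambda$ as in Definition \ref{adm}, we claim that
\begin{equation}\label{conc}
\int_{B_1}\Theta^{p'}|\nabla\tilde u|^p=o(1).
\end{equation}
Let $f$ be the product of $\tilde u$ and a cutoff between $B_2$ and $B_3$, and let $E_t=\{\M(|\nabla f|)>t\}$. The maximal theorem gives $\int_0^\infty t^{p-1}|E_t|\,dt\le C$. Hence there is $t\in[1,\delta^{-1/(2p)}]$ with $t^p|E_t|\le C/\log(1/\delta)$.

Up to a null set, $f$ is $Ct$-Lipschitz on $\RR^n\setminus E_t$. If $0\in\partial\Om$, Lemma \ref{geo}(i) shows that this remains true on $(\RR^n\setminus E_t)\cup(\RR^n\setminus\Om)$, with $f=0$ on $\RR^n\setminus\Om$. Let $f_t$ be a $Ct$-Lipschitz extension from this set to $\RR^n$, with $|f_t|\le2k_*$.

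We may take $\varphi=\phi\,(f-f_t)$ in \eqref{alm}, where $\phi$ is a cutoff between $B_1$ and $B_2$. This function and its gradient vanish a.e.\ outside $E_t$, and $\|\varphi\|_\infty+\|\nabla\varphi\|_p\le C$. Therefore
\[
\int_{B_1\cap E_t}|\nabla\tilde u|^p\le Ct\int_{B_2\cap E_t}|\nabla\tilde u|^{p-1}+o(1)\le Ct|E_t|^{1/p}+o(1)=o(1).
\]
On $B_1\setminus E_t$ we have $|\nabla\tilde u|^p\le\delta^{-1/2}$, while $\int_{B_1}\Theta^{p'}\le C\delta$. This proves \eqref{conc}.

\emph{Step 3.} The field $b$ is strictly monotone and satisfies \eqref{gr} with $\Lambda+1$. By the Minty--Browder theorem, there is $v\in\tilde u+W_0^{1,p}(\Om\cap B_1)$ that solves $\dv b(x\cdot e,\nabla v)=0$ in $\Om\cap B_1$. Testing with $v-\tilde u$ and with $v-T_{2k_*}(v)$ gives $\|\nabla v\|_{L^p(B_1)}\le C$ and $|v|\le2k_*$. Let
\[
D=\big(b(x\cdot e,\nabla\tilde u)-b(x\cdot e,\nabla v)\big)\cdot\nabla(\tilde u-v)\ge0.
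\]
By the equation for $v$, \eqref{alm} and \eqref{conc},
\[
\int_{B_1}D\le\int_{B_1}A(x,\nabla\tilde u)\cdot\nabla(\tilde u-v)+\int_{B_1}(\Theta+\delta)|\nabla\tilde u|^{p-1}|\nabla(\tilde u-v)|=o(1).
\]
Finally, \eqref{gap} gives $F\le C|\nabla v|^{p-1}+CD^{1/p'}+F\chi_{\{|\bar u|>k_*\}}$ in $B_1$. In view of \eqref{tail}, the last two terms have integral $o(1)$.
\end{proof}

We also record the standard global bound
\begin{equation}\label{glob}
\int_\Om F\le CR\,\nu(\RR^n).
\end{equation}
Indeed, after scaling to $R=\nu(\RR^n)=1$, the test function $T_l(u)$ gives $\int_{\{|u|<l\}}|\nabla u|^p\le Cl$. This bounds $\int_{\{|u|\le1\}}F$, and the computation leading to \eqref{dg} bounds $\int_{\{|u|>1\}}F$.

Near the boundary $\Om$ need not resemble a half space, so we cannot compare $\nabla u$ with the gradient of a solution in a half ball. Instead we combine interior estimates with the decay given by Lemma \ref{dec}.

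\begin{proposition}\label{split}
For every $N\ge1$ and $\eta\in(0,1)$ there is $\delta=\delta(n,p,\Lambda,N,\eta)>0$ with the following property. Let $(A,\Om)$ be $(\delta,R_0)$-admissible, let $B$ be any ball of radius $r\le R_0/2$, and suppose that for some $\lambda>0$,
\[
\fint_{4B}F\le\lambda,\qquad\nu(4B)\le\delta\lambda r^{n-1}.
\]
Then $F\le g_1+g_2$ in $B$, where $g_1,g_2\ge0$ and
\begin{equation}\label{sp}
\fint_Bg_1^N\le C_N\lambda^N,\qquad\fint_Bg_2\le\eta\lambda.
\end{equation}
The constant $C_N$ does not depend on $\eta$.
\end{proposition}

\begin{proof}
We may assume that $B=B_1$, $\lambda=1$ and $R_0\ge2$. Let $\sigma=\beta/(2N)$, with $\beta$ from Lemma \ref{geo}. The numbers $\eta'>0$ and $t=2^{-J}$, $J\ge1$, will be fixed at the end. After scaling, Lemma \ref{comp} has the following two consequences for $\rho\le2$ and $\kappa>0$, provided that $\delta\le\delta'$ and $\delta'=\delta'(n,p,\Lambda,N,\eta')$ is small.

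\smallskip
(a) If $B_\rho(x)\subset\Om$, $\fint_{B_\rho(x)}F\le\kappa$ and $\nu(B_\rho(x))\le\delta'\kappa\rho^{n-1}$, then $F\le h_1+h_2$ on $B_{\rho/16}(x)$, where $h_1,h_2\ge0$ and the averages over this ball satisfy $\fint h_1^N\le C_N\kappa^N$ and $\fint h_2\le\eta'\kappa$. This follows by applying Proposition \ref{lay} to $v$.

\smallskip
(b) There is $\theta=\theta(n,p,\Lambda,\sigma)\in(0,1)$ such that if $y\in\partial\Om$, $\fint_{B_\rho(y)}F\le\kappa$ and $\nu(B_\rho(y))\le\delta'\kappa\rho^{n-1}$, then $\fint_{B_{\theta\rho}(y)}F\le\theta^{-\sigma}\kappa$. To see this, scale to $B_\rho(y)=B_8$ and $\kappa=1$. Lemma \ref{comp} with error $\theta^n$ and Lemma \ref{dec} with exponent $\sigma/2$ give, for $\delta'\le\theta\le2^{-7}$,
\[
\fint_{B_{8\theta}}F\le C_\sigma\theta^{-\sigma/2}+C.
\]
The right side is at most $\theta^{-\sigma}$ if $\theta$ is small.

\smallskip
Now let $\delta=\delta't^{n-1}$. Then the conditions on $\nu$ in (a) and (b) hold for all balls in $B_4$ of radius at least $t$ and all $\kappa\ge1$. Iterating (b), starting from $\rho=2$ and $\kappa=2^n$, we get
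\begin{equation}\label{mor}
\fint_{B_\rho(y)}F\le C_N\rho^{-\sigma}\qquad\text{for }y\in\partial\Om\cap B_2,\ t\le\rho\le2,
\end{equation}
with $C_N$ independent of $t$ and $\eta'$.

Let $U_0=\Om\cap B_1\cap\{d\ge1\}$, and let $U_j=\Om\cap B_1\cap\{2^{-j}\le d<2^{1-j}\}$ for $1\le j\le J$. For $x\in U_j$, statement (a) applies with $\rho=2^{-j}$ and $\kappa=C_N2^{j\sigma}$. For $j=0$ this is clear. For $j\ge1$ it follows from \eqref{mor} on $B_{2d(x)}(y)$, where $y$ is a boundary point nearest to $x$.

Cover $U_j$ by balls of radius $2^{-j-4}$ centered at a maximal $2^{-j-4}$-separated subset of $U_j$. By Lemma \ref{geo}(ii), their total volume is at most $C2^{-j\beta}$. Let $g_1$ and $g_2'$ be the sums of the functions $h_1$ and $h_2$, respectively, each restricted to the part of its ball not covered by earlier balls. Since $\sigma N=\beta/2$,
\[
\int g_1^N\le C_N\sum_{j\ge0}2^{-j\beta+j\sigma N}\le C_N,\qquad
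\int g_2'\le C_N\eta'\sum_{j\ge0}2^{-j\beta+j\sigma}\le C_N\eta'.
\]
In the same way, $B_1\cap\{d<t\}$ is covered by balls of radius $2t$ centered on $\partial\Om\cap B_2$, of total volume at most $Ct^\beta$. By \eqref{mor}, the integral of $F$ over this set is at most $C_Nt^{\beta/2}$. Since $F=0$ outside $\Om$, it remains to put $g_2=g_2'+F\chi_{\{d<t\}}$ and to choose $\eta'$ and $t$ small.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

The argument follows the scheme of \cite{CP,Mi,Ph2}, with an $L^N$ bound in place of an $L^\infty$ bound as in \cite{Sh}.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $F=|\nabla u|^{p-1}$. If $u$ is a renormalized solution, then $u_k=T_k(u)$ satisfies \eqref{weak} with $\nu_k=|\mu_0|+\lambda_k^++\lambda_k^-$, and $\nu_k\to|\mu|$ narrowly. If $u$ is a distributional solution in $W_0^{1,p}(\Om)$, we take $u_k=u$ and $\nu_k=|\mu|$. In both cases $F_k=|\nabla u_k|^{p-1}$ increases to $F$, and $\limsup_k\nu_k(B)\le|\mu|(\overline B)$ for every ball $B$. In particular, \eqref{glob} gives
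\begin{equation}\label{glob2}
\int_\Om F\le CR\,|\mu|(\Om).
\end{equation}

Let $\alpha$ be the $\Ai$ exponent of $w$. Put $N=\max\{2,1/(\alpha\sigma)\}$, $\Lambda_0=C_*\ep^{-\sigma}$ and $\eta=\Lambda_0^{-N}$, with $C_*$ to be chosen. Let
\[
O=\{\M(F)>\lambda\},\qquad E=\{\M(F)>\Lambda_0\lambda,\ \M_1(\mu)\le\delta_2\lambda\}.
\]
The set $O$ is open and bounded, and it contains $E$. It is enough to show that $w(E\cap Q)\le\ep w(Q)$ for each Whitney cube $Q$ of $O$.

Let $B$ be the ball concentric with $Q$ of radius $r=2\diam Q$. Some point within distance $Cr$ of $Q$ lies outside $O$. Hence $\fint_{4B}F\le C\lambda$, and $\M(F)\le\max\{\M(F\chi_B),C\lambda\}$ on $Q$. So for large $C_*$,
\[
E\cap Q\subset\{\M(F\chi_B)>\Lambda_0\lambda\}.
\]
We may assume that $E\cap Q$ contains a point $x_1$. Then $B$ meets $\Om$.

Suppose first that $r\le R_0/2$. Since $\M_1(\mu)(x_1)\le\delta_2\lambda$, we have $\nu_k(4B)\le C\delta_2\lambda r^{n-1}$ for large $k$. If $\delta_1$ and $\delta_2$ are small, Proposition \ref{split} applies to $u_k$ at the level $C\lambda$. Adding $F-F_k$ to $g_2$ for a large $k$, we obtain
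\begin{equation}\label{sp2}
F\le g_1+g_2\ \text{ in }B,\qquad\fint_Bg_1^N\le C_N\lambda^N,\qquad\fint_Bg_2\le C\eta\lambda.
\end{equation}

Suppose next that $r>R_0/2$. Since $\Om\subset B_{2r+R}(x_1)$, \eqref{glob2} gives
\[
\fint_BF\le Cr^{-n}R\,(2r+R)^{n-1}\delta_2\lambda\le C(1+R/R_0)^n\delta_2\lambda.
\]
So \eqref{sp2} holds with $g_1=0$ and $g_2=F$, if $\delta_2$ is small.

In both cases, the $L^N$ and weak $L^1$ bounds for $\M$ yield $|E\cap Q|\le C_N\Lambda_0^{-N}|Q|$. Since $N\alpha\sigma\ge1$,
\[
w(E\cap Q)\le C\Lambda_0^{-N\alpha}w(Q)\le C\,C_*^{-N\alpha}\ep\,w(Q),
\]
with $C=C(n,p,\Lambda,\sigma,[w]_{\Ai})$. We finish by taking $C_*$ large.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $F=|\nabla u|^{p-1}$ and $t=q/(p-1)$. Apply Theorem \ref{T1} with $\sigma=1/(2t)$, and choose $\ep$ so that $\Lambda_0=C_*\ep^{-\sigma}$ satisfies $\ep\Lambda_0^t=\frac12$. This fixes $\delta=\delta_1$ and $\delta_2$.

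By \eqref{glob2}, outside $B_0$ we have $\M(F)\le\lambda_0:=CR^{1-n}|\mu|(\Om)$. On $B_0$ we have $\lambda_0\le C\M_1(\mu)$. Write $W(\lambda)=w(B_0\cap\{\M(F)>\lambda\})$. For $\lambda>\lambda_0$, Theorem \ref{T1} gives
\begin{equation}\label{dist}
W(\Lambda_0\lambda)\le\tfrac12\Lambda_0^{-t}\,W(\lambda)+w\big(B_0\cap\{\M_1(\mu)>\delta_2\lambda\}\big).
\end{equation}
The quantity $I(T)=\int_0^T\lambda^{t-1}W(\lambda)\,d\lambda$ is finite for each $T$, and \eqref{dist} yields
\[
I(T)\le I(\Lambda_0T)\le C\lambda_0^t\,w(B_0)+\tfrac12I(T)+C\int_{B_0}\M_1(\mu)^t\,w\,dx.
\]
Absorbing $\frac12I(T)$ and letting $T\to\infty$, we get
\begin{equation}\label{max}
\int_{B_0}\M(F)^t\,w\,dx\le C\int_{B_0}\M_1(\mu)^t\,w\,dx.
\end{equation}
This implies \eqref{main}.

Now assume \eqref{dens}, and let $E=\Om\cap\{\M_1(\mu)>3^{1-n}\lambda\}$. If $x\in B_0$ and $\M_1(\mu)(x)>\lambda$, then $|\mu|(B_\rho(x))>\lambda\rho^{n-1}$ for some $\rho\le3R$. Hence $\Om\cap B_{2\rho}(x)\subset E$. Since $B_\rho(x)$ meets $\Om$, \eqref{dens} gives $\M(\chi_E)(x)\ge c(n,c_1)>0$. The operator $\M$ is bounded on $L^m_w$ for some $m<\infty$ depending on $n$ and $[w]_{\Ai}$. Therefore $w(B_0\cap\{\M_1(\mu)>\lambda\})\le Cw(E)$, and integration in $\lambda$ completes the proof.
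\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}

We use staircase laminates, which were introduced by Faraco \cite{Fa} (see also \cite{AFS}), and realize them by pyramid functions as in \cite{Ce}. The new point is that a single pair of vectors violating monotonicity produces a whole staircase.

\begin{lemma}\label{pyr}
Let $\eta_0,\dots,\eta_n\in\RR^n$ be affinely independent, and suppose that $\sum\theta_i\eta_i=0$ with $\theta_i>0$ and $\sum\theta_i=1$. For each bounded open set $U$ there is a Lipschitz function $\varphi$, vanishing outside $U$, such that for every $i$ we have $\nabla\varphi=\eta_i$ on an open subset of $U$ of measure $\theta_i|U|$.
\end{lemma}

\begin{proof}
The pyramid $(1+\min_i\eta_i\cdot x)_+$ is supported in a simplex. Its gradient takes the values $\eta_i$ there and has mean zero, so it equals $\eta_i$ on the proportion $\theta_i$ of the simplex. By Vitali's theorem, $U$ can be filled up to a null set by disjoint homothetic copies of the simplex. Place a rescaled pyramid on each copy.
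\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $\zeta=(\xi,V)\in\RR^n\times\RR^n$ and $t\ge0$, put $\mathcal Q(\zeta)=\xi\cdot V$ and $t\circ\zeta=(t\xi,t^{p-1}V)$. The map $\zeta\mapsto t\circ\zeta$ is linear, it preserves the graph of every field in $\mathcal H$, and $\mathcal Q(t\circ\zeta)=t^p\mathcal Q(\zeta)$.

\emph{Step 1: the staircase.} By assumption there are points $\zeta^j=(\xi^j,a(\xi^j))$, $j=0,1$, with $\mathcal Q(\zeta^1-\zeta^0)<0$. Since $a$ is monotone along each ray from the origin, $\xi^0$ and $\xi^1$ are nonzero and lie on different rays. The functions $t\mapsto\mathcal Q(\zeta^{1-j}-t\circ\zeta^j)$, $j=0,1$, are positive at $t=0$ and negative at $t=1$. Fix $\tau\in(0,\frac12)$ such that both are positive at $\tau$ and negative at $1-\tau$.

For $(t_0,t_1)\in[\tau,1-\tau]^2$, let $K=(t_0t_1)^{-1}$ and define points on the graph of $a$ by
\[
Z_0=\zeta^0,\qquad Z_1=t_0^{-1}\circ\zeta^1,\qquad Z_{j+2}=K\circ Z_j.
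\]
For $0\le\theta\le\tau^p/4$, the series $P_j=(1-\theta)\sum_{i\ge0}\theta^iZ_{j+i}$ converges and depends continuously on $(\theta,t_0,t_1)$. It satisfies
\begin{equation}\label{st}
P_j=(1-\theta)Z_j+\theta P_{j+1},\qquad P_{j+2}=K\circ P_j.
\end{equation}

For $j=0,1$ let $\Phi_j=\mathcal Q(P_{j+1}-Z_j)$. When $\theta=0$, $\Phi_j$ is a positive multiple of $\mathcal Q(\zeta^{1-j}-t_j\circ\zeta^j)$. So it is positive on the side $t_j=\tau$ of the square and negative on the side $t_j=1-\tau$. Also, when $\theta=0$, the $\xi$-components of $P_0$, $P_1-Z_0$ and $P_2-Z_1$ vanish nowhere on the square. Fix $\theta>0$ so small that all of this remains true. By the Poincar\'e--Miranda theorem, $\Phi_0$ and $\Phi_1$ have a common zero $(t_0,t_1)$, which we also fix. Then
\[
P_{j+1}-Z_j=(\xi_j,V_j),\qquad\xi_j\ne0,\qquad\xi_j\cdot V_j=0\qquad\text{for all }j\ge0.
\]
Define $q_0$ by $(1-\tau)^{q_0}=\theta/2$. Nothing so far depends on $\delta$ or $\Om$.

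\emph{Step 2: the field $\tilde a$.} The matrix $S_j=|\xi_j|^{-2}(V_j\otimes\xi_j-\xi_j\otimes V_j)$ is skew-symmetric, and $S_j\xi_j=V_j$. For small vectors $\omega_{j,1},\dots,\omega_{j,n}$ put
\[
\eta_{j,0}=(1-\theta)\xi_j,\qquad\eta_{j,i}=-\theta\xi_j+\omega_{j,i}\quad(1\le i\le n).
\]
By \eqref{st},
\begin{equation}\label{val}
\begin{aligned}
P_j+(\eta_{j,0},S_j\eta_{j,0})&=P_{j+1},\\
P_j+(\eta_{j,i},S_j\eta_{j,i})&=Z_j+(\omega_{j,i},S_j\omega_{j,i})=:W_{j,i}\quad(1\le i\le n).
\end{aligned}
\end{equation}

For $j=0,1$, first let the $\omega_{j,i}$ be the vertices of a small regular simplex in $\xi_j^\perp$ centered at $0$. Then $\eta_{j,0},\dots,\eta_{j,n}$ satisfy the hypothesis of Lemma \ref{pyr} with $\theta_0=\theta$. Now move the $\omega_{j,i}$ slightly, so that this hypothesis still holds with $\theta/2\le\theta_0\le2\theta$, and so that the $\xi$-components of the $2n$ points $W_{0,i},W_{1,i}$ lie on distinct rays. For the other indices set $\omega_{j+2,i}=K\omega_{j,i}$. Then $\eta_{j+2,i}=K\eta_{j,i}$ and $W_{j+2,i}=K\circ W_{j,i}$.

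The $2n$ points can be taken as close to $Z_0$ and $Z_1$ as we wish. Hence there is a smooth map $\mathcal E:\mathbb S^{n-1}\to\RR^n$ with $|\mathcal E|\le\delta$ such that
\[
\tilde a(\xi)=a(\xi)+|\xi|^{p-1}\mathcal E(\xi/|\xi|)
\]
belongs to $\mathcal H$ and has these points on its graph. By homogeneity, all $W_{j,i}$ lie on the graph of $\tilde a$.

\emph{Step 3: the solution.} Write $P_0=(\xi_*,V_*)$. Let $u_*$ be a single pyramid with compact support in $\Om$ that has $\xi_*$ among its gradients, and let $U_0$ be the open simplex on which $\nabla u_*=\xi_*$. Let $X=V_*$ on $U_0$ and $X=\tilde a(\nabla u_*)$ elsewhere, and put $\mu=-\dv X$. The measure $\mu$ has compact support in $\Om$, and it has bounded density with respect to surface measure on finitely many hyperplanes. Thus $\M_1(\mu)$ is bounded.

Given $U_j$, let $\varphi_j$ be the function of Lemma \ref{pyr} for $U_j$ and the vectors $\eta_{j,i}$. Let $U_{j+1}\subset U_j$ be the open set on which $\nabla\varphi_j=\eta_{j,0}$. Then
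\[
(\theta/2)^j\le\frac{|U_j|}{|U_0|}\le(2\theta)^j,\qquad
\int|\nabla\varphi_j|^p+|S_j\nabla\varphi_j|^{p'}\le C(2\theta\tau^{-p})^j\le C2^{-j},
\]
with $C$ independent of $j$. So the series
\[
u=u_*+\sum_{j\ge0}\varphi_j,\qquad V=X+\sum_{j\ge0}S_j\nabla\varphi_j
\]
converge in $W_0^{1,p}(\Om)$ and in $L^{p'}(\Om)$, respectively. Since $S_j$ is skew-symmetric, $\dv(S_j\nabla\varphi_j)=0$. Hence $-\dv V=\mu$.

By \eqref{val} and induction, $(\nabla u,V)\in\{W_{j,1},\dots,W_{j,n}\}$ a.e.\ on $U_j\setminus U_{j+1}$. As $|U_j|\to0$, it follows that $V=\tilde a(\nabla u)$ a.e.\ in $\Om$. Finally, $|\nabla u|\ge c(1-\tau)^{-j}$ on $U_j\setminus U_{j+1}$, and this set has measure at least $|U_j|/2$. Therefore
\[
\int_\Om|\nabla u|^{q_0}\ge c\sum_{j\ge0}(1-\tau)^{-jq_0}(\theta/2)^j=\infty.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S7}

We use Schauder's theorem, as in \cite{Ph2,NP1,NP2}. Let $s'=s/(s-1)=q/(p-1)$. For a nonnegative measure $\omega$, write
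\[
\I_1\omega(x)=\int|x-y|^{1-n}\,d\omega(y),\qquad[\omega]=\sup_K\frac{\omega(K)}{{\rm Cap}_{1,s}(K)}.
\]
Let $G_1$ be the Bessel kernel of order one. We need two known facts, in which the constants depend only on $n$ and $s$. By \cite[Theorem 7.2.1]{AH}, for every Borel set $E$,
\begin{equation}\label{ah}
\int_{\RR^n}\big(G_1*(\chi_E\omega)\big)^{s'}dx\le C[\omega]^{s'-1}\omega(E).
\end{equation}
By a theorem of Maz'ya and Verbitsky \cite{MV},
\begin{equation}\label{mv}
C^{-1}[\omega]^{s'}\le\big[(G_1*\omega)^{s'}dx\big]\le C[\omega]^{s'}.
\end{equation}
The next lemma is a local form of results in \cite{MV}. We include the short proof.

\begin{lemma}\label{pot}
Let $0\le\omega\in\mathfrak M_b(\Om)$ with $[\omega]\le c_0$, and let $P=\I_1\omega$. The following statements hold with $C=C(n,s,R)$.
\begin{enumerate}
\item[\rm(i)] $P\in L^{s'}(B_0)$, and $\I_1(\chi_{B_0}P^{s'})\le Cc_0^{s'-1}P$ on $B_0$.
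\item[\rm(ii)] If $0\le f\in L^1(\Om)$ and $\I_1f\le P$ on $B_0$, then $\|f\|_1\le C\omega(\Om)$ and $[f\,dx]\le Cc_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|x|\le4R$, $G_1(x)$ is comparable to $|x|^{1-n}$. So \eqref{ah} gives $\int_{B_0}P^{s'}\le Cc_0^{s'-1}\omega(\Om)$.

Fix $x\in B_0$ and let $T(r)=\int_r^\infty\omega(B_t(x))\,t^{-n}dt$, so that $(n-1)T(0)=P(x)$. Splitting $\omega$ into its parts inside and outside $B_{2r}(x)$, and using \eqref{ah} for the first part, we get
\[
\int_{B_r(x)\cap B_0}P^{s'}\le Cc_0^{s'-1}\omega(B_{2r}(x))+Cr^nT(r)^{s'}.
\]
For $t\le4R$ we have $\omega(B_t(x))\le Cc_0t^{n-s}$, and also $\omega(\Om)\le Cc_0$. Hence $T(r)\le Cc_0r^{1-s}$ for $r\le4R$, and
\[
\int_0^{4R}T(r)^{s'}dr\le\int_0^\infty\min\{T(0),Cc_0r^{1-s}\}^{s'}dr=Cc_0^{s'-1}T(0).
\]
Now integrate $r^{-n}\int_{B_r(x)\cap B_0}P^{s'}$ over $r>0$, using the bound for $\int_{B_0}P^{s'}$ when $r>4R$. Since $\omega(\Om)\le CP(x)$, this gives (i).

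For (ii), evaluating $\I_1f\le P$ at a point of $B_0$ at distance at least $R/2$ from $\Om$ gives $\|f\|_1\le C\omega(\Om)$. For $x\notin B_0$ and $y,y'\in\Om$ we have $G_1(x-y)\le CG_1(x-y')$. Thus $G_1*f\le CG_1*\omega$ both inside and outside $B_0$, and \eqref{mv} gives $[f\,dx]\le Cc_0$.
\end{proof}

We also use three properties of \eqref{eq} for strictly monotone $A$ satisfying \eqref{gr}. Let $\rho_j$ be standard mollifiers.
\begin{enumerate}
\item[(R1)] For each datum in $L^1(\Om)$ there is exactly one solution.
\item[(R2)] If the data are bounded in $\mathfrak M_b(\Om)$, then along a subsequence the solutions and their gradients converge a.e.\ to a function $u$ and to $\nabla u$.
\item[(R3)] If the data in (R2) are $f_j+(\rho_j*\mu)\chi_\Om$, where $f_j\to f$ in $L^1(\Om)$ and $\mu\in\mathfrak M_b(\Om)$ may be zero, then $u$ is a solution with datum $f+\mu$.
\end{enumerate}
For $p\le n$ these refer to renormalized solutions; see \cite{BBG} and \cite[Theorem 3.4 and Section 5]{DMOP}. The stability theorem of \cite{DMOP} applies in (R3) after one writes $\mu=f_0-\dv G+\mu_s^+-\mu_s^-$ in a ball containing $\overline\Om$, with $f_0\in L^1$ and $G\in L^{p'}$, and mollifies each term. For $p>n$ the three properties refer to weak solutions. They hold because $\mathfrak M_b(\Om)$ embeds compactly in $W^{-1,p'}(\Om)$ and the solution map from $W^{-1,p'}(\Om)$ to $W_0^{1,p}(\Om)$ is continuous.

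\begin{proof}[Proof of Theorem \ref{T4}]
By inner regularity, \eqref{cap} gives $[|\mu|]\le c_0$. Let $P=\I_1|\mu|$ and $\mu_j=(\rho_j*\mu)\chi_\Om$. Since $\rho_j*|x|^{1-n}\le C|x|^{1-n}$, we have $\I_1|\mu_j|\le CP$. The set
\[
\mathcal K=\{f\in L^1(\Om):f\ge0,\ \I_1f\le P\text{ on }B_0\}
\]
is convex and contains $0$. It is closed in $L^1(\Om)$ by Fatou's lemma and bounded by Lemma \ref{pot}(ii). For $f\in\mathcal K$, let $u$ be the solution with datum $f+\mu_j$, and put $\mathcal S_j(f)=|\nabla u|^q$. Note that
\begin{equation}\label{dom}
\M_1(f+\mu_j)\le\I_1f+\I_1|\mu_j|\le CP\qquad\text{on }B_0.
\end{equation}

The weights $w(y)=|x-y|^{1-n}$ belong to $\Ai$ with constants independent of $x$. Fix $\delta\le\frac12$ so that the proof of Theorem \ref{T2} applies to these weights and to $w=1$. By \eqref{main}, \eqref{dom} and Lemma \ref{pot}(i),
\[
\I_1(\mathcal S_j(f))\le C\,\I_1(\chi_{B_0}P^{s'})\le Cc_0^{s'-1}P\le P\qquad\text{on }B_0
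\]
if $c_0$ is small. Thus $\mathcal S_j(\mathcal K)\subset\mathcal K$.

Next we show that the family $\{\mathcal S_j(f):f\in\mathcal K,\ j\ge1\}$ is equi-integrable. Let
\[
J(T)=\sup_{f,j}\int_T^\infty\lambda^{s'-1}\,\big|B_0\cap\{\M(|\nabla u|^{p-1})>\lambda\}\big|\,d\lambda.
\]
This is nonincreasing, and it is finite by \eqref{max} and \eqref{dom}. The masses of the data are bounded, so \eqref{dist} with $w=1$ holds for all $\lambda$ above a common threshold. Integrating it, we get for large $T$
\[
J(\Lambda_0T)\le\tfrac12J(T)+C\int_{B_0\cap\{CP>\delta_2T\}}P^{s'}dx.
\]
Hence $J(T)\to0$ as $T\to\infty$, which is the claimed equi-integrability.

By (R2) and Vitali's convergence theorem, this family is relatively compact in $L^1(\Om)$. Together with (R1) and (R3), the same reasoning shows that each $\mathcal S_j$ is continuous. Schauder's theorem now gives a solution $u_j$ with datum $|\nabla u_j|^q+\mu_j$ and with $|\nabla u_j|^q\in\mathcal K$.

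By (R2) and Vitali's theorem, along a subsequence $u_j\to u$ and $\nabla u_j\to\nabla u$ a.e., and $|\nabla u_j|^q\to|\nabla u|^q$ in $L^1(\Om)$. By (R3), $u$ solves \eqref{ric}. Since $|\nabla u|^q\in\mathcal K$, the capacitary bound follows from Lemma \ref{pot}(ii).

Finally, let $q\ge1$. Then $T_k(u)\to u$ in $W_0^{1,\min\{p,q\}}(\Om)$. If $q>p$, Lemma \ref{geo}(i) gives in addition $u/\dist(\cdot,\partial\Om)\in L^q(\Om)$. In both cases $u\in W_0^{1,q}(\Om)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, {\em Semicontinuity problems in the calculus of variations}, Arch. Ration. Mech. Anal. {\bf 86} (1984), 125--145.

\bibitem{AH} D. R. Adams and L. I. Hedberg, {\em Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{AFS} K. Astala, D. Faraco, and L. Sz\'ekelyhidi Jr., {\em Convex integration and the $L^p$ theory of elliptic equations}, Ann. Sc. Norm. Super. Pisa (5) {\bf 7} (2008), 1--50.

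\bibitem{BBG} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre, and J. L. V\'azquez, {\em An $L^1$ theory of existence and uniqueness of solutions of nonlinear elliptic equations}, Ann. Sc. Norm. Super. Pisa (4) {\bf 22} (1995), 241--273.

\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garc\'ia-Huidobro, and L. V\'eron, {\em Remarks on some quasilinear equations with gradient terms and measure data}, Contemp. Math. {\bf 595} (2013), 31--53.

\bibitem{BBLV} P. Bousquet, L. Brasco, C. Leone, and A. Verde, {\em On the Lipschitz character of orthotropic $p$-harmonic functions}, Calc. Var. Partial Differential Equations {\bf 57} (2018); arXiv:1708.09739.

\bibitem{BK} S.-S. Byun and Y. Kim, {\em Elliptic equations with measurable nonlinearities in nonsmooth domains}, Adv. Math. {\bf 288} (2016), 152--200.

\bibitem{BP} S.-S. Byun and D. K. Palagachev, {\em Weighted $L^p$-estimates for elliptic equations with measurable coefficients in nonsmooth domains}, Potential Anal. {\bf 41} (2014), 51--79.

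\bibitem{BW} S.-S. Byun and L. Wang, {\em Elliptic equations with measurable coefficients in Reifenberg domains}, Adv. Math. {\bf 225} (2010), 2648--2673.

\bibitem{CP} L. A. Caffarelli and I. Peral, {\em On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. {\bf 51} (1998), 1--21.

\bibitem{Ce} A. Cellina, {\em On minima of a functional of the gradient: sufficient conditions}, Nonlinear Anal. {\bf 20} (1993), 343--347.

\bibitem{CKV} M. Chipot, D. Kinderlehrer, and G. Vergara Caffarelli, {\em Smoothness of linear laminates}, Arch. Ration. Mech. Anal. {\bf 96} (1986), 81--96.

\bibitem{DMOP} G. Dal Maso, F. Murat, L. Orsina, and A. Prignet, {\em Renormalized solutions of elliptic equations with general measure data}, Ann. Sc. Norm. Super. Pisa (4) {\bf 28} (1999), 741--808.

\bibitem{DK} H. Dong and D. Kim, {\em Elliptic equations in divergence form with partially BMO coefficients}, Arch. Ration. Mech. Anal. {\bf 196} (2010), 25--70.

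\bibitem{Fa} D. Faraco, {\em Milton's conjecture on the regularity of solutions to isotropic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 20} (2003), 889--909.

\bibitem{HMV} K. Hansson, V. G. Maz'ya, and I. E. Verbitsky, {\em Criteria of solvability for multidimensional Riccati equations}, Ark. Mat. {\bf 37} (1999), 87--120.

\bibitem{JLW} H. Jia, D. Li, and L. Wang, {\em Global regularity for divergence form elliptic equations on quasiconvex domains}, J. Differential Equations {\bf 249} (2010), 3132--3147.

\bibitem{Kim} Y. Kim, {\em Gradient estimates for elliptic equations with measurable nonlinearities}, J. Math. Pures Appl. {\bf 114} (2018), 118--145.

\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, {\em Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers}, Ark. Mat. {\bf 33} (1995), 81--115.

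\bibitem{Me} N. G. Meyers, {\em An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Sc. Norm. Super. Pisa (3) {\bf 17} (1963), 189--206.

\bibitem{Mi} G. Mingione, {\em Gradient estimates below the duality exponent}, Math. Ann. {\bf 346} (2010), 571--627.

\bibitem{NP1} Q.-H. Nguyen and N. C. Phuc, {\em Good-$\lambda$ and Muckenhoupt-Wheeden type bounds in quasilinear measure datum problems, with applications}, Math. Ann. {\bf 374} (2019), 67--98.

\bibitem{NP2} Q.-H. Nguyen and N. C. Phuc, {\em Existence and regularity estimates for quasilinear equations with measure data: the case $1<p\le\frac{3n-2}{2n-1}$}, arXiv:2003.03725.

\bibitem{NP3} Q.-H. Nguyen and N. C. Phuc, {\em A comparison estimate for singular $p$-Laplace equations and its consequences}, Arch. Ration. Mech. Anal. {\bf 247} (2023); arXiv:2202.11318.

\bibitem{Ph1} N. C. Phuc, {\em Quasilinear Riccati type equations with super-critical exponents}, Comm. Partial Differential Equations {\bf 35} (2010), 1958--1981; erratum, {\bf 42} (2017), 1335--1341.

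\bibitem{Ph2} N. C. Phuc, {\em Nonlinear Muckenhoupt-Wheeden type bounds on Reifenberg flat domains, with applications to quasilinear Riccati type equations}, Adv. Math. {\bf 250} (2014), 387--419; corrigendum, {\bf 328} (2018), 1353--1359.

\bibitem{Sh} Z. Shen, {\em Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier {\bf 55} (2005), 173--197.

\bibitem{St} A. Strong, {\em Regularity of minimisers for the $p$-distance functional}, arXiv:2611.14450.

\bibitem{Orth} {\em Calder\'on--Zygmund estimates for orthotropic $p(x)$-Laplace equations with BMO coefficients}, preprint, arXiv:2612.42825.

\end{thebibliography}
\end{document}
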